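\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}

\title{Refined Absorption for Sparse Hypergraphs:\\ Omni-Absorbers of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of refined absorption rests on a theorem of Delcourt and Postle: an $r$-uniform hypergraph $X$ on $n$ vertices with maximum codegree $\Delta(X)\le n/C$ has a $C$-refined $K_q^r$-omni-absorber of maximum codegree $O(\max\{\Delta(X),\,n^{1-1/r}\log n\})$. We replace $n^{1-1/r}\log n$ by $n^{\alpha}$ for any fixed $\alpha>0$. Our omni-absorber also has only $O(e(X))$ edges and is $3$-refined, and both of these properties are best possible. Over the whole range of $\Delta(X)$ we obtain maximum codegree $O(\Delta(X)\log n/\log(\Delta(X)\log n))$, which is within a factor $O(\log n/\log\log n)$ of the lower bound. The results hold with an arbitrary $r$-uniform hypergraph in place of $K_q^r$.
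\end{abstract}

\section{Introduction}

\subsection{Designs and Omni-Absorbers}

The Existence Conjecture for Steiner systems states that a large complete $r$-graph decomposes into copies of $K_q^r$ whenever its degrees permit. It was proved by Keevash~\cite{K14}, and again by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}. A third proof, by Delcourt and Postle~\cite{DP}, isolated the absorption step as a single theorem. That theorem has since been applied to designs of high girth~\cite{DPII}, to designs in random structures~\cite{DKPIII,DKPIV}, and to minimum degree problems~\cite{HP}. In this paper we strengthen it.

Throughout, $F$ is an $r$-graph with at least two edges and no isolated vertices. For $0\le i<r$, let $g_i$ be the greatest common divisor of the degrees of the $i$-sets in $F$. An $r$-graph is \emph{$F$-divisible} if, for each $i<r$, the degree of every $i$-set is a multiple of $g_i$. For $F=K_q^r$ we have $g_i=\binom{q-i}{r-i}$. We write $\Delta_k(X)$ for the largest degree of a $k$-set in $X$, and $\Delta(X)$ and $\delta(X)$ for the largest and smallest degree of an $(r-1)$-set.

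\begin{definition}[Refined Omni-Absorber~\cite{DP}]
Let $X$ and $A$ be edge-disjoint $r$-graphs on the same vertex set. Let $\cF$ be a set of copies of $F$ in $X\cup A$, each with at most one edge in $X$. We call $A$ an \emph{$F$-omni-absorber} for $X$ with \emph{decomposition family} $\cF$ if, for each $F$-divisible $L\subseteq X$, some $\cQ(L)\subseteq\cF$ partitions the edges of $L\cup A$. It is \emph{$C$-refined} if no edge belongs to more than $C$ members of $\cF$.
\end{definition}

\begin{thm}[Delcourt and Postle~\cite{DP}]\label{thm:DP}
Given $q>r\ge1$, there are $C,\varepsilon>0$ with the following property. If $X\subseteq G$ are $r$-graphs on the same $n$ vertices with $\delta(G)\ge(1-\varepsilon)n$ and $\Delta(X)\le n/C$, then $X$ has a $C$-refined $K_q^r$-omni-absorber $A\subseteq G$ with
\[\Delta(A)\le C\cdot\max\{\Delta(X),\ n^{1-1/r}\log n\}.\]
\end{thm}

To our knowledge this is the strongest earlier bound; see the survey~\cite{P}. Kwan, Sah, Sawhney, and Simkin~\cite{KSSS} had constructed omni-absorbers of polynomial size for triangles. Keevash~\cite{K24} later gave a shorter construction for all cliques, with a weaker bound on $\Delta(A)$.

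Theorem~\ref{thm:DP} leaves room for improvement in three respects. Its bound stops decreasing once $\Delta(X)$ falls below $n^{1-1/r}\log n$. It gives $e(A)=O(e(X))$ only when $X$ is above that density and has average codegree comparable to its maximum codegree. Finally, its refinement constant is large and depends on $q$ and $r$.

\subsection{Linear and Sparse Omni-Absorbers}

Linear bounds for $r=1$ are already in~\cite{DP}, so we consider $r\ge2$.

\begin{thm}[Linear Omni-Absorber Theorem]\label{thm:Linear}
Given $q>r\ge2$ and $\alpha>0$, there are $C,\varepsilon>0$ with the following property. If $X\subseteq G$ are $r$-graphs on the same $n$ vertices with $\delta(G)\ge(1-\varepsilon)n$ and $\Delta(X)\le n/C$, then $X$ has a $3$-refined $K_q^r$-omni-absorber $A\subseteq G$ with
\[e(A)\le C\cdot e(X)\qquad\text{and}\qquad\Delta(A)\le C\cdot\max\{\Delta(X),\ n^{\alpha}\}.\]
\end{thm}

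Our second theorem has no polynomial term and covers even hypergraphs of bounded codegree.

\begin{thm}[Sparse Omni-Absorber Theorem]\label{thm:Sparse}
Given $q>r\ge2$, there are $C,\varepsilon>0$ with the following property. If $X\subseteq G$ are $r$-graphs on the same $n$ vertices with $\delta(G)\ge(1-\varepsilon)n$ and $1\le\Delta(X)\le n/C$, then $X$ has a $3$-refined $K_q^r$-omni-absorber $A\subseteq G$ with
\[\Delta(A)\le C\cdot\Delta(X)\cdot\frac{\log n}{\log(\Delta(X)\log n)}.\]
If moreover $\Delta_{r-2}(X)\le\Delta(X)\cdot n/\log n$, then $A$ can be chosen with $\Delta(A)\le C\cdot\Delta(X)$.
\end{thm}

The last hypothesis holds, for example, if $X$ has at most $n/\log n$ non-isolated vertices. Both theorems are cases of the following trade-off, which holds for every $F$.

\begin{thm}[General Omni-Absorber Theorem]\label{thm:Main}
Given $r\ge2$ and an $r$-graph $F$, there are $C,\varepsilon>0$ with the following property. Let $X\subseteq G$ be $r$-graphs on the same $n$ vertices with $\delta(G)\ge(1-\varepsilon)n$. Let $D\ge2$ be real, and put
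\[\lambda:=\frac{\log n}{\log D},\qquad\Delta:=\Delta(X)+D+\lambda\cdot\frac{\Delta_{r-2}(X)}{n}.\]
If $\Delta\le n/C$, then $X$ has a $3$-refined $F$-omni-absorber $A\subseteq G$ with $e(A)\le C\lambda\cdot e(X)$ and $\Delta(A)\le C\Delta$. Moreover, each edge of $X$ lies in at most one member of the decomposition family.
\end{thm}

Here are the corresponding lower bounds.

\begin{proposition}\label{prop:Lower}
Let $A$ be a $K_q^r$-omni-absorber for $X$.
\begin{enumerate}
\item[(1)] If $X$ is $K_q^r$-divisible, then $e(A)\ge\left(\binom qr-1\right)e(X)$ and $\Delta(A)\ge(q-r)\Delta(X)$.
\item[(2)] If some edge lies in three copies of $K_q^r$ in $X$, then $A$ is not $2$-refined.
\end{enumerate}
\end{proposition}

Thus the refinement constant $3$ is optimal, and the number of edges in Theorem~\ref{thm:Linear} has the optimal order at every density. The codegree has the optimal order whenever $\Delta(X)\ge n^{\Omega(1)}$. For $\Delta(X)=n^{o(1)}$ a factor of $O(\log n/\log\log n)$ may remain, and we do not determine whether it is needed. Section~\ref{s:Conclusion} shows that for $q=r+1$ this is equivalent to a problem about graphs of bounded degree.

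\subsection{Generating Families}

Most of the proof concerns an integral version of the refiners of~\cite{DP}. Fix positive integers $\mathbf g=(g_0,\dots,g_{r-1})$. An \emph{$r$-vector} is a finite formal sum $J=\sum_eJ_e\,e$ of $r$-sets with integer coefficients. We regard an $r$-graph as the sum of its edges. Put $d_J(S):=\sum_{e\supseteq S}J_e$. We call $J$ \emph{$\mathbf g$-divisible}, or simply \emph{divisible}, if $g_{|S|}$ divides $d_J(S)$ whenever $|S|<r$. For an $r$-graph $H$, let $\Div(H)$ be the group of divisible vectors supported on $H$.

\begin{definition}[Generating Family]
A family $\cH$ of $r$-graphs \emph{reduces} $X$ to $X'$ if
\[\Div(X)\subseteq\Div(X')+\sum_{H\in\cH}\Div(H).\]
It \emph{generates} $X$ if it reduces $X$ to the empty $r$-graph. Its \emph{width} is $\max_{H\in\cH}e(H)$.
\end{definition}

Members of $\cH$ may use vertices outside $V(X)$. Successive reductions can be composed by taking the union of their families.

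\subsection{Relation to Earlier Constructions}

The term $n^{1-1/r}\log n$ in Theorem~\ref{thm:DP} comes from a sparsification step, which offsets the growth of the remainder along a vertex vortex. We use neither. Instead we subdivide $X$ a bounded number of times and map the result into a Hamming graph. There it can be collapsed one coordinate at a time, at linear total cost. The codegrees are repaired afterwards in a single step, which is why only one factor $\lambda$ appears for every $r$.

Several ingredients come from earlier work. Octahedra and induction on links go back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{W}. Building an integral absorber first and then reducing its coefficients modulo a constant is an idea of Keevash~\cite{K14,K24}. From~\cite{DP} we take the elimination of vertices through links, the grouping of parallel edges along a line, fake edges, and private absorbers. The staggered thresholds in Section~\ref{s:Linear} are a device from dimension theory, as in Ostrand~\cite{O}. Lemma~\ref{lem:Graph} is a $D$-ary form of the parsimonious cones of Berdnikov~\cite{Ber}. These were developed for quantum codes by Hsieh, Li, and Lin~\cite{HLL}, who also consider complexes of higher dimension, and by Yuan, Cowtan, He, Lin, and Williamson~\cite{Y}. We prove the form we need using the routing method of Bene\v s~\cite{Ben}.

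As in~\cite{DP}, the one result from design theory that we assume is the existence of absorbers.

\begin{thm}[Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}]\label{thm:Abs}
Every $F$-divisible $r$-graph $L$ has an \emph{absorber}: an $r$-graph $A$ with no edge inside $V(L)$ such that both $A$ and $A\cup L$ have $F$-decompositions.
\end{thm}

For cliques there is a short direct proof by Delcourt, Kelly, and Postle~\cite{DKP}. For general $F$, it is shown in~\cite{GKLO} that for some $\eta=\eta(F)>0$, every $F$-divisible $r$-graph with $n\ge1/\eta$ vertices and minimum codegree at least $(1-\eta)n$ has an $F$-decomposition. To deduce the form above, extend each $r$-subset of $V(L)$ to a copy of $F$ using new vertices, and let $Y$ be the union of these copies. For large $n\equiv r-1\pmod{r!\,g_0\cdots g_{r-1}}$ the $r$-graph $K_n^r$ is $F$-divisible, and we may take $A=K_n^r\setminus Y$.

\subsection{Outline of Paper}

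Section~\ref{s:Overview} states the four steps of the proof and collects basic facts. Section~\ref{s:Linear} constructs generating families of linear size, and Section~\ref{s:Codegree} reduces their codegrees. Section~\ref{s:Embedding} turns generating families into omni-absorbers and proves our embedding lemma. The results stated above are deduced in Section~\ref{s:Main}. Section~\ref{s:Conclusion} discusses the remaining logarithmic factor.

\subsection{Notation and Standard Definitions}

An \emph{$r$-graph} is an $r$-uniform hypergraph, which we identify with its edge set. We allow $r=0$. The \emph{degree} $d_X(S)$ is the number of edges containing $S$, so $\Delta_0(X)=e(X)$. The \emph{link} of $S$ is $X(S):=\{e\setminus S:S\subseteq e\in X\}$, and links of vectors are defined likewise. A family may have repeated members. For a family $\cH$ we put $d_\cH(S):=\sum_{H\in\cH}d_H(S)$, and define $e(\cH):=d_\cH(\emptyset)$, $\Delta_k(\cH)$ and $\Delta(\cH)$ accordingly.

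Constants in $O(\cdot)$ depend only on $F$ (or on $r$ and $\mathbf g$), on $\alpha$, and on the constants implicit in the hypotheses. A \emph{new} vertex is one that has not been used anywhere before. The output of a construction keeps all vertices of its input, possibly as isolated vertices.

For $r$-graphs or families $\cA$ and $\cB$, we write $\cA\preceq_b\cB$ if
\begin{itemize}
\item $d_\cA(S)=O(d_\cB(S))$ for all $S\subseteq V(\cB)$, and
\item every other vertex of $\cA$ is new and has degree $O(b)$ in $\cA$.
\end{itemize}
In particular $e(\cA)=O(e(\cB))$, and a subset of $V(\cB)$ that lies in an edge of $\cA$ also lies in an edge of $\cB$. This relation is preserved by boundedly many compositions and unions.

\section{Proof Overview}\label{s:Overview}

\subsection{The Four Steps}

\noindent\textbf{(1) Find a generating family of linear size} whose new vertices have small degree.

\begin{thm}[Linear Generator Theorem]\label{thm:Gen}
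Fix $r\ge0$, $\mathbf g$ and $\alpha\in(0,1]$. Every $r$-graph $X$ with $m$ edges is generated by a family $\cH$ of width $O(1)$ with $\cH\preceq_{m^\alpha}X$.
\end{thm}

\noindent\textbf{(2) Reduce the codegrees} of the family to those of $X$. The degrees of smaller sets grow by a factor $O(\lambda)$.

\begin{lem}[Codegree Reduction Lemma]\label{lem:Codegree}
Let $r\ge2$, and let $X$ be an $r$-graph on an $n$-set $V$. Suppose that $X$ is generated by a family $\cH$ on $V$ of width $O(1)$ with $e(\cH)=O(n^r)$. Let $2\le D\le n$ be an integer and let $\lambda=\log n/\log D$. Then $X$ is generated by a family $\cH'$ of width $O(1)$ such that
\begin{enumerate}
\item[(1)] $d_{\cH'}(S)=O(d_X(S))$ for every $(r-1)$-set $S\subseteq V$,
\item[(2)] $d_{\cH'}(T)=O\big(\lambda\,(d_X(T)+d_\cH(T))\big)$ for every $T\subseteq V$, and
\item[(3)] every vertex outside $V$ has degree $O(D^2)$ in $\cH'$.
\end{enumerate}
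\end{lem}

\noindent\textbf{(3) Convert the family into an omni-absorber} on a larger vertex set.

\begin{lem}[Conversion Lemma]\label{lem:Convert}
Let $\mathbf g$ be the sequence determined by $F$. Suppose that $X$ is generated by a family $\cH$ on $V(X)$ of width $O(1)$. Then $X$, with new isolated vertices added, has a $3$-refined $F$-omni-absorber $A_0\preceq_1\cH$. Every edge of $A_0$ contains a new vertex, and every edge of $X$ lies in at most one member of the decomposition family.
\end{lem}

\noindent\textbf{(4) Map the new vertices into $V(X)$.} We do this after each of the first three steps.

\begin{lem}[Embedding Lemma]\label{lem:Embed}
Let $0\le k\le r$, let $|V|=n$ be large in terms of $r$, and let $1\le b\le\min\{\sqrt M,\ n/(8r)\}$. Let $\cH$ be a family of $r$-graphs on $V\cup W$, where $W=\{w_1,\dots,w_s\}$ is disjoint from $V$. Suppose that
\[d_\cH(S)\le Mn^{k-|S|}\quad(S\subseteq V,\ |S|\le k),\qquad d_\cH(w)\le b\quad(w\in W).\]
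Suppose also that each finite sequence $x$ in $V$ is assigned a set $\Phi(x)\subseteq V$ of size at most $n/4$. Then there is a map $\phi:V\cup W\to V$, fixing $V$ pointwise and injective on every edge, such that
\begin{enumerate}
\item[(1)] $\phi(w_i)\notin\Phi(\phi(w_1),\dots,\phi(w_{i-1}))$ for all $i$, and
\item[(2)] each $k$-subset of $V$ is contained in $\phi(e)$ for $O(M)$ pairs $(H,e)$ with $e\in H\in\cH$.
\end{enumerate}
\end{lem}

\subsection{Octahedra and Cones}

We identify a set with the product of its elements, so vectors on disjoint vertex sets can be multiplied. An $i$-vector $\omega$ is \emph{null} if $d_\omega(S)=0$ whenever $|S|<i$. For $0\le i\le r$ let $\mathbf g^{(i)}:=(g_i,\dots,g_{r-1})$. Every $0$-vector is $\mathbf g^{(r)}$-divisible.

\begin{fact}\label{fact}
Let $J$ be a $\mathbf g$-divisible $r$-vector.
\begin{enumerate}
\item[(1)] If $|T|=i$, then $J(T)$ is $\mathbf g^{(i)}$-divisible.
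\item[(2)] An \emph{octahedron} $(a_1-b_1)\cdots(a_i-b_i)$ on $2i$ distinct vertices is null. If $\omega$ is a null $i$-vector and $P$ is a $\mathbf g^{(i)}$-divisible $(r-i)$-vector on a disjoint vertex set, then $\omega P$ is $\mathbf g$-divisible.
\item[(3)] If a vertex map $\phi$ is injective on each edge of $\supp J$, then $\phi J:=\sum_eJ_e\,\phi(e)$ is $\mathbf g$-divisible.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), note that $d_{J(T)}(S)=d_J(S\cup T)$ when $S\cap T=\emptyset$. For (2), if $\omega$ has vertex set $U$, then $d_{\omega P}(S)=d_\omega(S\cap U)\,d_P(S\setminus U)$. By this product rule, a set that misses some pair $\{a_j,b_j\}$ has degree zero in the octahedron. For null $\omega$ the product vanishes unless $|S\cap U|=i$, and in that case $g_{|S|}$ divides the second factor. For (3), $d_{\phi J}(S)$ is the sum of $d_J(S')$ over the sets $S'$ that $\phi$ maps bijectively to $S$.
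\end{proof}

By (3), if $\cH$ generates $X$ and $\phi$ is injective on edges and fixes $V(X)$ pointwise, then $(\phi(H):H\in\cH)$ also generates $X$.

The next lemma gives a generating family of linear size, but its new vertices lie in every member. We will apply it only to small hypergraphs.

\begin{lem}[Cone Lemma]\label{lem:Cone}
Let $Y$ be an $r$-graph and let $Z$ be a set of $r^2$ new vertices. Then the complete $r$-graphs on the sets $e\cup Z$, for $e\in Y$, generate $Y$.
\end{lem}

\begin{proof}
Assume $Y\ne\emptyset$, and split $Z$ into $r$-sets $Z_1,\dots,Z_r$. Let $Y_i$ consist of the $r$-sets $T\cup S$ such that $T$ lies in an edge of $Y$, $|T|\le i$, and $S\subseteq Z_{i+1}\cup\dots\cup Z_r$. Then $Y_r=Y$ and $Y_0\subseteq\binom Zr$. It suffices to reduce $Y_i$ to $Y_{i-1}$ for each $i\ge1$.

Let $J\in\Div(Y_i)$. For each $i$-set $T$ lying in an edge of $Y$, choose distinct vertices $z_v\in Z_i$ for $v\in T$. By Fact~\ref{fact}, the vector $J(T)\prod_{v\in T}(v-z_v)$ is divisible, and all its vertices lie in $T\cup Z$. Subtracting these vectors from $J$ leaves an element of $\Div(Y_{i-1})$.
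\end{proof}

\section{Proof of the Linear Generator Theorem}\label{s:Linear}

We prove Theorem~\ref{thm:Gen} by induction on $r$, for all $\mathbf g$ and $\alpha$. If $m$ is bounded, and in particular if $r=0$, we take $\cH=\{X\}$. So let $r\ge1$, let $m$ be large, and put
\[\beta:=\frac{\alpha}{r^2+3},\qquad b:=\lceil m^\beta\rceil.\]
The induction hypothesis with exponent $\beta$ gives the following.
\begin{itemize}
\item[($*$)] For $1\le i\le r$, every $(r-i)$-graph $Z$ with $O(m)$ edges is generated, with respect to $\mathbf g^{(i)}$, by a family $\cH_Z\preceq_bZ$ of width $O(1)$.
\end{itemize}
We use ($*$) to obtain two operations, subdividing and merging.

\subsection{Subdividing}

The first operation is an analogue of barycentric subdivision.

\begin{lem}[Subdivision Lemma]\label{lem:Subdivide}
Let $Y$ be an $r$-graph on $U$ with $O(m)$ edges. There is a family $\cH\preceq_bY$ of width $O(1)$ that reduces $Y$ to an $r$-graph $Y'\preceq_bY$. Moreover, each new vertex $w$ can be given a nonempty \emph{carrier} $\kappa(w)\subseteq U$ so that
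\begin{enumerate}
\item[(1)] no edge of $Y'$ meets $U$,
\item[(2)] the carriers of the vertices of any edge of $Y'$ form a chain of subsets of an edge of $Y$, and
\item[(3)] $\sum_{w:\,u\in\kappa(w)}d_{Y'}(w)=O(d_Y(u))$ for every $u\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
We reduce $Y=Y_r$ successively to $Y_{r-1},\dots,Y_0=Y'$, maintaining this invariant: for each $e\in Y_i$ we have $|e\cap U|\le i$, and the carriers of the vertices of $e\setminus U$ form a chain of supersets of $e\cap U$.

Suppose that $Y_i$ is given, with $i\ge1$. Let $T\subseteq U$ be an $i$-set with $d_{Y_i}(T)>0$. The edges of $Y_i(T)$ avoid $U$. Let $\cH_T$ be the family given by ($*$) for this link; its edges also avoid $U$. For each $H\in\cH_T$, take new vertices $v^H$ for $v\in T$, and put
\[\omega_H:=\prod_{v\in T}(v-v^H),\qquad H^+:=\{f\cup h:\ f\in\supp\omega_H,\ h\in H\}.\]
The vertices $v^H$ and the new vertices of $\cH_T$ receive the carrier $T$. Let $\cH_i^+$ be the family of all $H^+$, over all $T$. Let $Y_{i-1}$ consist of those edges of $Y_i$ and of members of $\cH_i^+$ that have fewer than $i$ vertices in $U$.

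Given $J\in\Div(Y_i)$, write $J(T)=\sum_{H\in\cH_T}P_H$, where $P_H$ is $\mathbf g^{(i)}$-divisible and supported on $H$. Then $\omega_HP_H\in\Div(H^+)$. The part of $\omega_HP_H$ with $i$ vertices in $U$ is $T\cdot P_H$, and the corresponding part of $J$ is $\sum_TT\cdot J(T)$. Hence $J-\sum_T\sum_H\omega_HP_H\in\Div(Y_{i-1})$. So $\cH_i^+$ reduces $Y_i$ to $Y_{i-1}$.

To check the invariant, consider an edge $f\cup h$ of $H^+$, where $H\in\cH_T$. It meets $U$ inside $T$. Since $\cH_T\preceq_bY_i(T)$, the set $h\cap V(Y_i)$ lies in an edge of $Y_i(T)$, so its carriers form a chain of supersets of $T$. All other vertices of $f\cup h$ outside $U$ have carrier $T$.

For $S\subseteq V(Y_i)$ we have
\[d_{\cH_i^+}(S)\le2^i\sum_{T\supseteq S\cap U}d_{\cH_T}(S\setminus U)=O\Big(\sum_Td_{Y_i}(T\cup S)\Big)=O(d_{Y_i}(S)),\]
because an edge of $Y_i$ contains at most one $T$. The vertices created in this round have degree $O(b)$. Thus $\cH_i^+\preceq_bY_i$ and $Y_{i-1}\preceq_bY_i$.

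Let $\cH:=\bigcup_i\cH_i^+$. Every carrier $T$ has $d_Y(T)>0$, so the invariant gives (1) and (2). The vertices with carrier $T$, where $|T|=i$, have total degree $O(e(\cH_T))=O(d_Y(T))$ in $Y_{i-1}$. Later rounds multiply each degree by $O(1)$. Summing over $T\ni u$ gives (3).
\end{proof}

\subsection{Merging}

\begin{lem}[Merging Lemma]\label{lem:Merge}
Let $Y$ be an $r$-graph with $O(m)$ edges. Let $\psi$ map the non-isolated vertices of $Y$ to new vertices, injectively on each edge. Suppose that $B\ge b$ and that $\sum_{u\in\psi^{-1}(x)}d_Y(u)\le B$ for all $x$. Then some family $\cH$ of width $O(1)$ reduces $Y$ to the simple $r$-graph $\psi(Y)$ and satisfies $e(\cH)=O(m)$ and $\Delta_1(\cH)=O(B)$. Its edges use only new vertices and non-isolated vertices of $Y$.
\end{lem}

\begin{proof}
List the non-isolated vertices as $u_1,\dots,u_s$. Let $\psi_i$ agree with $\psi$ on $u_1,\dots,u_i$ and fix the other vertices. For $J\in\Div(Y)$,
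\[J-\psi J=\sum_{i=1}^s(\psi_{i-1}J-\psi_iJ)=\sum_{i=1}^s(u_i-\psi(u_i))\cdot(\psi_{i-1}J)(u_i).\]
Let $Z_i$ be the link of $u_i$ in $\psi_{i-1}(Y)$. It avoids $\psi(u_i)$, since $\psi$ is injective on edges. For each $i$ and each member $H$ of the family $\cH_{Z_i}$ from ($*$), put into $\cH$ the $r$-graph
\[\big\{h\cup\{x\}:\ h\in H,\ x\in\{u_i,\psi(u_i)\}\big\}.\]
By the identity above and Fact~\ref{fact}, $\cH$ reduces $Y$ to $\psi(Y)$.

The members created for $i$ have $O(d_Y(u_i))$ edges in total. This bounds $e(\cH)$, and shows that a vertex lies in $O(B)$ edges in the role of $u_i$ or $\psi(u_i)$. A vertex $x$ of $Y$ or $\psi(Y)$ lies in $O(\sum_id_{Z_i}(x))$ further edges. This sum is at most the number of pairs $(i,e)$ with $u_i\in e\in Y$ and $x\in e\cup\psi(e)$, which is at most $rB$. All remaining vertices have degree $O(b)$.
\end{proof}

\subsection{Collapsing in a Hamming Graph}

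\begin{proof}[Proof of Theorem~\ref{thm:Gen}]
Let $t$ be the largest integer with $b^{t+r^2}\le m$. As $m$ is large, $1\le t\le1/\beta$. Fix a constant $k\ge1$ with $(1-1/r)^k<\beta/r$, and note that $\beta/r\le1/(rt)$.

Apply Lemma~\ref{lem:Subdivide} to reduce $X$ to an $r$-graph $X_0$. The edges of $X_0$ avoid $V(X)$, so $\Delta_1(X_0)=O(b)$. Apply the lemma $k$ more times to obtain $X_1,\dots,X_k$. Each $X_j$ has $O(m)$ edges. Let $W_j$ be its set of non-isolated vertices.

\medskip\noindent\emph{Positions.}
For $v\in W_0$, let $p(v)\in\mathbb R^{W_0}$ be the unit vector at $v$. For $w\in W_{j+1}$, let $p(w)$ be the average of $p$ over $\kappa(w)$. Suppose that $\emptyset\ne T\subseteq T'$ are subsets of an edge $e$. Then the averages of $p$ over $T$ and over $T'$ differ by at most $1-|T|/|T'|\le1-1/r$ times the diameter of $p(e)$, in the $\ell^\infty$ norm. So by Lemma~\ref{lem:Subdivide}(2), for each $e\in X_k$ the set $p(e)$ has diameter less than $1/(rt)$ and lies in the simplex spanned by an edge of $X_0$. By Lemma~\ref{lem:Subdivide}(3), applied $k$ times,
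\begin{equation}\label{eq:local}
\sum_{w\in W_k:\ p(w)_v>0}d_{X_k}(w)=O(d_{X_0}(v))=O(b)\qquad\text{for every }v\in W_0.
\end{equation}

For $w\in W_k$ and $j\in[t]$, define
\[\pi_j(w):=\{v\in W_0:\ p(w)_v\ge j/(rt)\}.\]
This set is nonempty, because some coordinate of $p(w)$ is at least $1/r$. On an edge $e\in X_k$ at most $r$ coordinates of $p$ vary. Each of them varies by less than $1/(rt)$, and so crosses at most one of the thresholds $j/(rt)$. Therefore
\begin{equation}\label{eq:few}
\text{on each edge of $X_k$, all but at most $r$ of the maps $\pi_1,\dots,\pi_t$ are constant.}
\end{equation}

\medskip\noindent\emph{Labels.}
Order $W_0$. Choose $\xi_j(v)\in[b]$ uniformly and independently for all $j\in[t]$ and $v\in W_0$. For $w\in W_k$ let $\ell_j(w):=\xi_j(\min\pi_j(w))$. The label $\ell(w):=(\ell_1(w),\dots,\ell_t(w))$ is uniform in $[b]^t$, and it depends only on the choices made on the support of $p(w)$.

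By~\eqref{eq:local}, we can greedily partition $W_k$ into $O(b)$ classes so that these supports are pairwise disjoint within each class. In one class, the number of vertices with a given label is binomial with mean $O(m/b^t)=O(b^{r^2+1})$. By the Chernoff bound it is $O(b^{r^2+1})$ with probability at least $1-e^{-b}$. There are $O(m)$ choices of a class and a label. Hence we may fix the $\xi_j(v)$ so that each label is given to $O(b^{r^2+2})$ vertices of $W_k$. As $\Delta_1(X_k)=O(b)$, these vertices have total degree $O(b^{r^2+3})$.

\medskip\noindent\emph{Collapsing.}
Greedily choose a coloring $\chi$ of $W_k$ with $O(b)$ colors that is injective on each edge of $X_k$. For $0\le j\le t$, let $Y_j$ be the simple $r$-graph that is the image of $X_k$ under
\[w\mapsto(\chi(w),\ell_1(w),\dots,\ell_j(w)),\]
where the sequences are regarded as new vertices. By~\eqref{eq:few}, two vertices in an edge of $Y_j$ differ in at most $r$ entries besides the color. So each vertex of $Y_j$ has $O(b^{r+1})$ neighbors, and hence has degree $O(b^{r^2-1})$. There are $O(b^{t+1})$ such vertices, so $e(Y_j)=O(b^{t+r^2})=O(m)$.

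Consider the natural maps $X_k\to Y_t\to Y_{t-1}\to\dots\to Y_0$. Each is injective on edges, because it retains the color. The fibers of the first map have total degree $O(b^{r^2+3})$. The fibers of the others have at most $b$ vertices, and so have total degree $O(b^{r^2})$. We apply Lemma~\ref{lem:Merge} to each of these $t+1$ maps with $B=O(b^{r^2+3})=O(m^\alpha)$. Finally, $Y_0$ has $O(b^r)$ edges, and Lemma~\ref{lem:Cone} generates it by a family with $O(b^r)$ edges in total.

Let $\cH$ be the union of the boundedly many families used above. It generates $X$ and has width $O(1)$. The first family satisfies $\preceq_bX$. Each later family has $O(m)$ edges, all of which avoid $V(X)$, and has maximum vertex degree $O(m^\alpha)$. Hence $\cH\preceq_{m^\alpha}X$.
\end{proof}

\section{Proof of the Codegree Reduction Lemma}\label{s:Codegree}

We give each occurrence of an $(r-1)$-set $S$ its own substitute for $S$. The resulting errors form a circulation on a graph of bounded degree associated with $S$. We first show how to split such circulations into triangles.

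\subsection{Sparse Cones over Graphs}

The vertices of the graphs in this section are called \emph{nodes}. A \emph{chain} is an integer combination of symbols $[a,a']$, where $[a,a']=-[a',a]$ and $[a,a]=0$. It is a chain \emph{on} a graph if it uses only edges of that graph. The boundary map is defined linearly by $\partial[a,a']=a'-a$. A triangle $abc$ is identified, up to sign, with the chain $[a,b]+[b,c]+[c,a]$.

\begin{lem}\label{lem:Graph}
Let $\Gamma$ be a graph with $m\ge1$ nodes and maximum degree at most $4$. Let $D\ge2$ and $g\ge1$ be integers. There is a set $\cT$ of $O(m(1+\log m/\log D))$ triangles, on the nodes of $\Gamma$ and new nodes, such that each node lies in $O(D^2)$ triangles and the following holds. Every chain $z$ on $\Gamma$ with $\partial z\equiv0\pmod g$ is congruent modulo $g$ to an integer combination of triangles of $\cT$.
\end{lem}

\begin{proof}
Choose $t\ge0$ with $D^t\le m<D^{t+1}$. For a word $x$ over $[D]$, let $x|_j$ be its prefix of length $j$, and let $x^-$ be $x$ without its last letter. Let $\Lambda$ be the graph whose nodes are the pairs $(x,y)$ of words of total length at most $t$, with $(x,y)$ joined to $(x^-,y)$ and to $(x,y^-)$ when these are defined. It has $O((t+1)m)$ nodes.

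For each node $(x,y)$ with both words nonempty, take the square
\[(x,y),\ (x^-,y),\ (x^-,y^-),\ (x,y^-).\]
Each node lies in at most $(D+1)^2$ squares. The edges $(x,y)(x,y^-)$ and $(x,\emptyset)(x^-,\emptyset)$ form a spanning tree of $\Lambda$. A square expresses the non-tree edge $(x,y)(x^-,y)$ in terms of tree edges and $(x,y^-)(x^-,y^-)$. So every chain on $\Lambda$ differs from a chain on the tree by a combination of squares. In particular, modulo $g$, every chain on $\Lambda$ with zero boundary is a combination of squares.

Give each node $u$ of $\Gamma$ a word $x_u\in[D]^t$, using each word at most $D$ times, and orient the edges of $\Gamma$. We choose words $y_e\in[D]^t$ for the edges $e=uv$ so that, for every $0\le j\le t$, both maps
\[e\mapsto(x_u|_{t-j},\,y_e|_j)\qquad\text{and}\qquad e\mapsto(x_v|_{t-j},\,y_e|_j)\]
have fibers of size at most $4D$. This is automatic for $j=0$. Suppose that $j<t$ letters have been chosen. Form a bipartite multigraph in which $e$ joins a left copy of $(x_u|_{t-j-1},y_e|_j)$ to a right copy of $(x_v|_{t-j-1},y_e|_j)$. Its maximum degree is at most $4D^2$, so by K\H onig's theorem its edges split into $4D^2$ matchings. Arrange these in $D$ groups of $4D$, and let the next letter of $y_e$ be the group of $e$. This gives the property for $j+1$.

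For $e=uv$ define a walk $W_e$ as follows. Step from $u$ to $(x_u,\emptyset)$. Alternately delete the last letter of the first word and append the next letter of $y_e$ to the second, until $(\emptyset,y_e)$ is reached. Then follow the corresponding walk for $v$ in reverse. Together these walks visit each node $O(D^2)$ times. Write $W_e=a_0a_1\dots a_\ell$, where $\ell=4t+2$. As a chain, $W_e-[u,v]$ is the sum of the closed walks
\[a_i\,a_{i+1}\,a_{\ell-i-1}\,a_{\ell-i}\,a_i\qquad(0\le i<\ell/2).\]

Split each of these closed walks, and each square, into two triangles. Discard the degenerate ones, which are zero as chains, and let $\cT$ consist of the rest. The bounds on $\cT$ follow. Now let $z=\sum_{e=uv}z_e[u,v]$ satisfy $\partial z\equiv0$. It differs from $\sum_ez_eW_e$ by a combination of triangles of $\cT$. In the latter sum the edges between $u$ and $(x_u,\emptyset)$ cancel modulo $g$. What remains is a chain on $\Lambda$ with zero boundary modulo $g$, and hence a combination of squares.
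\end{proof}

\subsection{Splitting the $(r-1)$-Sets}

Call an $r$-vector $J$ \emph{balanced} if $d_J(T)=0$ whenever $|T|\le r-2$. Its \emph{shadow} is $\sh J:=\sum_{|S|=r-1}d_J(S)\,S$. Put $g:=g_{r-1}$. A balanced vector is divisible exactly when its shadow vanishes modulo $g$. If $\omega$ is a null $(r-1)$-vector and $x$ is a vertex outside it, then $x\omega$ is balanced with shadow $\omega$, because $d_{x\omega}(T)=d_\omega(T\setminus\{x\})$.

\begin{proof}[Proof of Lemma~\ref{lem:Codegree}]
In this proof $S$ always denotes an $(r-1)$-subset of $V$. Let $\cH^*$ be $\cH$ with $X$ added as a further member. An \emph{occurrence} is a pair $a=(H,e)$ with $e\in H\in\cH^*$, and we write $e_a:=e$. Fix a linear order on the occurrences.

Let $\Gamma_S$ be the following graph on the occurrences with $e_a\supseteq S$. For each $H\in\cH^*$, join the nodes with first entry $H$ in order, forming the \emph{$H$-path}. For each $r$-set $e\supseteq S$, join the nodes with second entry $e$ in order, forming the \emph{$e$-path}. The $e$-path is the same for all $S\subseteq e$. The graph $\Gamma_S$ has $d_X(S)+d_\cH(S)=O(n^r)$ nodes and maximum degree at most $4$. Lemma~\ref{lem:Graph} provides a set $\cT_S$ of $O(\lambda(d_X(S)+d_\cH(S)))$ triangles for it, with different new nodes for different $S$.

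\medskip\noindent\emph{The vectors.}
For each occurrence $a$, take new vertices $v^a$ for $v\in e_a$. Put
\[\omega_{a,T}:=\prod_{v\in T}(v-v^a)\quad(T\subseteq e_a),\qquad\widehat a:=\sum_{T\subseteq e_a,\ |T|\le r-2}\omega_{a,T}\prod_{v\in e_a\setminus T}v^a.\]
If $e_a=S\cup\{u\}$, put $\sigma_{a,S}:=u^a\,\omega_{a,S}$. This vector is balanced with shadow $\omega_{a,S}$. Expanding $e_a=\prod_{v\in e_a}((v-v^a)+v^a)$ gives
\begin{equation}\label{eq:expand}
e_a-\widehat a=\omega_{a,e_a}+\sum_{S\subseteq e_a}\sigma_{a,S}.
\end{equation}
Hence $e_a-\widehat a$ is balanced with shadow $\sum_{S\subseteq e_a}\omega_{a,S}$.

For each new node $a$ of $\cT_S$, take new vertices $v^a$ for $v\in S$, and define $\omega_{a,S}$ by the same formula. For each pair $\{a,a'\}$ that is an edge of $\Gamma_S$ or a side of a triangle of $\cT_S$, take a new vertex $w_{S,\{a,a'\}}$ and put
\[\tau_S[a,a']:=w_{S,\{a,a'\}}\,(\omega_{a',S}-\omega_{a,S}).\]
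Extend $\tau_S$ linearly to chains $\gamma$ on these pairs. Then $\tau_S(\gamma)$ is balanced, and
\begin{equation}\label{eq:shadow}
\sh\tau_S(\gamma)=\sum_a(\partial\gamma)_a\,\omega_{a,S}.
\end{equation}

\medskip\noindent\emph{The family.}
Each member of $\cH'$ is the union of the supports of the vectors in one of the following lists.
\begin{enumerate}
\item[(M1)] For $H\in\cH$: all $\widehat a$ with $a=(H,e)$, and all $\tau_S[a,a']$ with $aa'$ an edge of the $H$-path of some $\Gamma_S$.
\item[(M2)] For an edge $aa'$ of an $e$-path: $\widehat a$, $\widehat{a'}$, and $\tau_S[a,a']$ for all $S\subseteq e$.
\item[(M3)] For an edge of $\Gamma_S$ or a triangle of $\cT_S$: the vectors $\tau_S[a,a']$ of the pairs it contains.
\item[(M4)] For $a=(X,e)$: $\omega_{a,e}$, and $\sigma_{a,S}$ for all $S\subseteq e$.
\item[(M5)] For an edge $aa'$ of the $X$-path of $\Gamma_S$: $\sigma_{a,S}$, $\sigma_{a',S}$ and $\tau_S[a,a']$.
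\end{enumerate}
The width of $\cH'$ is $O(1)$. Every edge in the support of $\widehat a$ has at most $r-2$ vertices in $V$. The same is true of $\tau_S[a,a']$, since the term $S$ cancels in $\omega_{a',S}-\omega_{a,S}$. So $S$ lies in edges only of members of types (M4) and (M5), and of only $O(d_X(S))$ of these. This proves (1).

Each of $\widehat a$, $\omega_{a,e_a}$ and $\sigma_{a,S}$ is listed $O(1)$ times, and its vertices in $V$ lie in $e_a$. The vectors $\tau_S[a,a']$ with a given $S$ are listed $O(\lambda(d_X(S)+d_\cH(S)))$ times in total, and their vertices in $V$ lie in $S$. Summing over the occurrences with $e_a\supseteq T$ and over the sets $S\supseteq T$ proves (2). A node is used for at most $r$ sets $S$, and for each of them it lies in $O(D^2)$ triangles and at most four edges. This proves (3).

\medskip\noindent\emph{Generation.}
Let $\cL:=\sum_{H'\in\cH'}\Div(H')$, and let $P_X\in\Div(X)$. We must show that $P_X\in\cL$. Since $\cH$ generates $X$, there are $P_H\in\Div(H)$ for $H\in\cH$ with $\sum_{H\in\cH^*}P_H=0$. For $a=(H,e)$ let $c_a:=(P_H)_e$.

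Along the $H$-path of $\Gamma_S$, the numbers $c_a$ sum to $d_{P_H}(S)\equiv0\pmod g$. So there is a chain $\gamma_{H,S}$ on this path with $(\partial\gamma_{H,S})_a\equiv c_a\pmod g$ at each of its nodes. Along the $e$-path they sum to zero. So there is a chain $\gamma_e$ on the $e$-path with $(\partial\gamma_e)_a=c_a$ at each of its nodes. For $H\in\cH^*$ and for each $r$-set $e$, define
\[Q_H:=\sum_{a=(H,e)}c_a\,\widehat a+\sum_S\tau_S(\gamma_{H,S}),\qquad R_e:=\sum_{a:\,e_a=e}c_a\,\widehat a+\sum_{S\subseteq e}\tau_S(\gamma_e).\]

First let $H\in\cH$. By~\eqref{eq:expand} and~\eqref{eq:shadow}, $P_H-Q_H$ is balanced and its shadow vanishes modulo $g$. Hence $Q_H$ is divisible, and $Q_H\in\cL$ by (M1).

Next, $R_e$ is an integer combination of the vectors
\[\widehat{a'}-\widehat a+\sum_{S\subseteq e}\tau_S[a,a']=(e-\widehat a)-(e-\widehat{a'})+\sum_{S\subseteq e}\tau_S[a,a'],\]
where $aa'$ is an edge of the $e$-path. These are null by~\eqref{eq:expand} and~\eqref{eq:shadow}. So $R_e\in\cL$ by (M2).

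The terms $\widehat a$ cancel in the difference
\[\sum_{H\in\cH^*}Q_H-\sum_eR_e=\sum_S\tau_S(z_S),\qquad\text{where}\quad z_S:=\sum_{H\in\cH^*}\gamma_{H,S}-\sum_{e\supseteq S}\gamma_e.\]
Each node of $\Gamma_S$ lies on one $H$-path and one $e$-path, so $\partial z_S\equiv0\pmod g$. Thus $z_S$ is an integer combination of triangles of $\cT_S$ and of chains $g[a,a']$, where $aa'$ is an edge of $\Gamma_S$ or a side of such a triangle. By~\eqref{eq:shadow}, $\tau_S$ maps each of these to a divisible vector. So $\tau_S(z_S)\in\cL$ by (M3). It follows that $Q_X\in\cL$.

Finally, \eqref{eq:expand} gives
\[P_X-Q_X=\sum_{a=(X,e)}c_a\,\omega_{a,e}+\sum_S\Big(\sum_{a=(X,e):\ e\supseteq S}c_a\,\sigma_{a,S}-\tau_S(\gamma_{X,S})\Big).\]
Each $\omega_{a,e}$ is null. By the choice of $\gamma_{X,S}$, each bracket is an integer combination of the divisible vectors $g\sigma_{a,S}$ and the null vectors $\sigma_{a',S}-\sigma_{a,S}-\tau_S[a,a']$, where $a$ is a node and $aa'$ an edge of the $X$-path. By (M4) and (M5), $P_X-Q_X\in\cL$. Hence $P_X\in\cL$.
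\end{proof}

\section{Conversion and Embedding Proofs}\label{s:Embedding}

\subsection{Proof of the Conversion Lemma}

Stages 1 and 3 below adapt the multiplicity reduction, fake edges and private absorbers of~\cite{DP}. Stage 2 lowers the refinement constant to $3$, by the familiar device of splitting a vertex of a matching problem into a path.

\begin{proof}[Proof of Lemma~\ref{lem:Convert}]
Let $V:=V(X)$. Apply Lemma~\ref{lem:Cone} to each $H\in\cH$, with its own set $Z_H$ of new vertices. This gives a family $\cK$ of complete $r$-graphs on $r+r^2$ vertices that generates $X$. A set $S\subseteq V$ lies in the vertex sets of exactly $d_\cH(S)$ members of $\cK$, and a vertex of $Z_H$ lies in $e(H)=O(1)$ members.

Let $N\ge2$ be a common multiple of $g_0,\dots,g_{r-1}$. A \emph{token} is an object with an $r$-set as its \emph{location}. Each edge of $X$ is a token located at itself. A set of tokens is \emph{divisible} if the sum of their locations is. For example, any $N$ tokens with the same location form a divisible set. We construct a set $R$ of further tokens and a collection of divisible subsets of $X\cup R$, called \emph{blocks}, such that
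\begin{equation}\label{eq:partition}
\text{for every $F$-divisible $L\subseteq X$, the set $L\cup R$ can be partitioned into blocks.}
\end{equation}

\medskip\noindent\emph{Stage 1: blocks.}
For each $K\in\cK$ and each nonzero $P\in\Div(K)$ with entries in $\{0,\dots,N-1\}$, create $P_e$ tokens at each $e\in K$. Together they form a block $B_{K,P}$. Then, for each $r$-set $e$, list the tokens created at $e$. After each one insert $N-1$ further tokens at $e$, called \emph{spacers}. If $e\in X$, put $e$ itself at the end of the list. Any $N$ tokens lying within $2N$ consecutive places of a list also form a block. Every block has $O(1)$ tokens, and every token is in $O(1)$ blocks.

To prove~\eqref{eq:partition}, write $L=\sum_KP_K$ with $P_K\in\Div(K)$. Reduce the entries of $P_K$ modulo $N$ to obtain $P'_K$, which is still divisible. Use the blocks $B_{K,P'_K}$ with $P'_K\ne0$. The number of tokens they cover at $e$ is congruent to $L_e$ modulo $N$, and so is the number of tokens of $L\cup R$ at $e$. Hence the uncovered tokens of $L\cup R$ in each list split into consecutive groups of $N$. All spacers are uncovered, and one of any two adjacent places holds a spacer. So each group is a block.

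\medskip\noindent\emph{Stage 2: three blocks per token.}
Perform the following operation for every token $\theta$ present after Stage 1. Let $B_1,\dots,B_k$ be the blocks containing $\theta$, and put $\theta_0:=\theta$. At the location of $\theta$, create tokens $\theta_1,\dots,\theta_k$ and sets $Q_1,\dots,Q_k$ of $N-1$ tokens each. For $i\in[k]$, replace $\theta$ by $\theta_i$ in $B_i$, and add the blocks $Q_i\cup\{\theta_{i-1}\}$ and $Q_i\cup\{\theta_i\}$.

Now every token lies in at most three blocks, and every edge of $X$ lies in at most one. No block contains two edges of $X$. Property~\eqref{eq:partition} is preserved. Indeed, suppose that the old partition covered $\theta$ by $B_i$, and put $i=0$ if instead $\theta\in X\setminus L$. Then we add $Q_j\cup\{\theta_{j-1}\}$ for $1\le j\le i$, and $Q_j\cup\{\theta_j\}$ for $j>i$.

We assign each block and each token of $R$ to a member of $\cK$. The tokens of $B_{K,P}$ and their spacers go to $K$. A block of Stage 1 goes with one of its tokens in $R$. The tokens and blocks created for the pair $(\theta,B_i)$ go with $B_i$. Each $K$ receives $O(1)$ tokens and blocks, and all their locations are edges of $K$.

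\medskip\noindent\emph{Stage 3: fake edges and absorbers.}
For $\theta\in R$ with location $e$, take $N-1$ copies $F_1,\dots,F_{N-1}$ of $F$ that have $e$ as an edge and otherwise consist of distinct new vertices. Let $E_\theta:=\bigcup_iF_i\setminus\{e\}$. The vector $E_\theta-e=\sum_iF_i-Ne$ is divisible. For $\theta\in X$ let $E_\theta:=\{\theta\}$. The $r$-graphs $E_\theta$ are pairwise edge-disjoint. Hence, for each block $B$, the $r$-graph $B^*:=\bigcup_{\theta\in B}E_\theta$ is $F$-divisible and has bounded size.

Take $B^*$ to have no isolated vertices, so that it has boundedly many possible isomorphism types. By Theorem~\ref{thm:Abs} it has an absorber $A_B$ of bounded size, whose vertices outside $B^*$ we take to be new. Put
\[A_0:=\bigcup_{\theta\in R}E_\theta\ \cup\ \bigcup_BA_B.\]
This union is edge-disjoint, and each of its edges contains a new vertex. For each $B$ fix $F$-decompositions of $A_B$ and of $A_B\cup B^*$, and let $\cF$ consist of all the copies of $F$ in them. Given a partition as in~\eqref{eq:partition}, use the decomposition of $A_B\cup B^*$ for the blocks of the partition and that of $A_B$ for all other blocks. This decomposes $L\cup A_0$.

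An edge of $A_B$ lies in at most two members of $\cF$. An edge of $E_\theta$ lies in one member for each block containing $\theta$. No member contains two edges of $X$. So $A_0$ is a $3$-refined omni-absorber, and each edge of $X$ is in at most one member of $\cF$.

Each edge of $E_\theta$ or $A_B$ meets $V\cup\bigcup_HZ_H$ inside the member of $\cK$ to which $\theta$ or $B$ is assigned. Thus $d_{A_0}(S)=O(d_\cH(S))$ for $S\subseteq V$, and the vertices of each $Z_H$ have degree $O(1)$. A vertex created in Stage 3 belongs to at most one $E_\theta$ and at most three absorbers. Hence $A_0\preceq_1\cH$.
\end{proof}

\subsection{Proof of the Embedding Lemma}

A uniformly random map would not suffice, since $M$ may be bounded. We embed the vertices one at a time, at random, while avoiding positions that are already heavily loaded.

\begin{proof}[Proof of Lemma~\ref{lem:Embed}]
Order the vertices with $V$ first, followed by $w_1,\dots,w_s$. For each pair $(H,e)$ and each $k$-subset of $e$, form a \emph{tuple} by listing the subset in increasing order. Tuples are counted with multiplicity. Each $w\in W$ lies in at most $2^rb$ tuples. Each $S\subseteq V$ with $|S|\le k$ lies in at most $2^rMn^{k-|S|}$ tuples.

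We choose $\phi(w_1),\phi(w_2),\dots$ in turn. For $0\le j\le k$ and $x\in V^j$, let $\ell(x)$ be the current number of tuples whose first $j$ entries have been mapped to $x$. For $j\ge1$, let $\ell'(x)$ count those among them whose $j$th entry is in $W$. Then $\ell(x)\le\ell'(x)+2^rMn^{k-j}$. Put $K_j:=4^r100^j$. For $j\ge1$, call $x\in V^j$ \emph{full} if $\ell'(x)\ge\frac12K_jMn^{k-j}$.

When embedding $w_i$, we call $y\in V$ \emph{blocked} if one of the following holds:
\begin{itemize}
\item $y\in\Phi(\phi(w_1),\dots,\phi(w_{i-1}))$;
\item $y$ is the image of an earlier vertex that shares an edge with $w_i$;
\item some tuple has $w_i$ as its $j$th entry, its first $j-1$ entries are mapped to $x$, and $(x,y)$ is full.
\end{itemize}
We choose $\phi(w_i)$ uniformly among the unblocked vertices. Put $h:=\lceil n/(2^{r+3}b)\rceil$. We stop, and say that the process \emph{fails}, as soon as some $x$ has at least $h$ full extensions $(x,y)$. Until then, the number of blocked vertices is at most $n/4+rb+2^rb(h-1)\le n/2$.

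One step raises $\ell'(x)$ by at most $2^rb\le2^rM$, and it does not raise $\ell'(x)$ if $x$ is full. So at all times
\begin{equation}\label{eq:load}
\ell(x)\le K_jMn^{k-j}\qquad\text{for all }0\le j\le k\text{ and }x\in V^j.
\end{equation}
If the process does not fail, then (1) holds by construction. Summing~\eqref{eq:load} over the $k!$ orderings of a $k$-set gives (2).

It remains to bound the probability of failure. Fix $j\in[k]$, $x\in V^{j-1}$ and an $h$-set $B\subseteq V$. Let $c_i$ be the number of tuples with $j$th entry $w_i$ whose first $j-1$ entries are mapped to $x$, and put $c_i=0$ if the process stops before step $i$. Then $c_i$ is determined before step $i$, and $c_i\le2^rb$. By~\eqref{eq:load}, $\sum_ic_i\le K_{j-1}Mn^{k-j+1}$. Let $\zeta_i:=c_i$ if $\phi(w_i)\in B$, and $\zeta_i:=0$ otherwise. Put $\eta:=1/(2^rb)$. Since $e^u\le1+2u$ on $[0,1]$,
\[\mathbb E\big[e^{\eta\zeta_i}\mid\text{earlier steps}\big]\le1+2\eta c_i\cdot\frac{2h}{n}\le\exp(4\eta c_ih/n).\]
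So the partial products of $\exp(\eta\zeta_i-4\eta c_ih/n)$ form a supermartingale, and
\[\mathbb E\exp\Big(\eta\sum_i\zeta_i\Big)\le\exp\big(4\eta hK_{j-1}Mn^{k-j}\big).\]
If $(x,y)$ becomes full for every $y\in B$, then $\sum_i\zeta_i\ge50hK_{j-1}Mn^{k-j}$. By Markov's inequality and $M\ge b^2$, this has probability at most
\[\exp(-46\eta hK_0M)\le\exp(-46\cdot2^rhb).\]
The number of choices of $B$ is at most $(en/h)^h\le(2^{r+3}eb)^h\le e^{(r+4)hb}$. Hence the process fails with probability at most $rn^re^{-hb}$. As $hb\ge n/2^{r+3}$, this is less than $1$ for large $n$.
\end{proof}

\section{Proofs of the Omni-Absorber Theorems}\label{s:Main}

\subsection{Proof of the General Omni-Absorber Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The implicit constants below depend only on $F$. We take $C$ large and $\varepsilon$ small in terms of them. Since $2\le D\le n/C$, the number $n$ is large and $1\le\lambda=O(\log n)$. Let $V:=V(X)$. We use repeatedly that $d(S)\le\Delta_k\cdot n^{k-|S|}$ for $|S|\le k\le r$, in any $r$-graph or family on $V$.

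Theorem~\ref{thm:Gen} with $\alpha=1/(3r)$ gives a generating family $\cH_1\preceq_{n^{1/3}}X$ of width $O(1)$. Apply Lemma~\ref{lem:Embed} with $k=r-2$, $b=O(n^{1/3})$, $M=O(\Delta_{r-2}(X)+n^{2/3})$, and all sets $\Phi(x)$ empty. The image of $\cH_1$ is a family $\cH_2$ on $V$ that generates $X$ and satisfies
\[e(\cH_2)=O(e(X)),\qquad\Delta_{r-2}(\cH_2)=O(\Delta_{r-2}(X)+n^{2/3}).\]

Apply Lemma~\ref{lem:Codegree} to $\cH_2$ with $\lceil D^{1/4}\rceil$ in place of $D$. The resulting family $\cH_3$ has $O(\lambda e(X))$ edges, and its vertices outside $V$ have degree $O(\sqrt D)$. The $(r-1)$-subsets of $V$ have degree $O(\Delta(X))$. For $S\subseteq V$ with $|S|\le r-2$,
\[d_{\cH_3}(S)=O\big(\lambda(\Delta_{r-2}(X)+n^{2/3})\,n^{r-2-|S|}\big)=O(\Delta n^{r-1-|S|}).\]
As $\Delta\ge D$, Lemma~\ref{lem:Embed} applies with $k=r-1$, $b=O(\sqrt D)$ and $M=O(\Delta)$. We obtain a family $\cH_4$ on $V$ of width $O(1)$ that generates $X$, with $e(\cH_4)=O(\lambda e(X))$ and $\Delta(\cH_4)=O(\Delta)$.

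Lemma~\ref{lem:Convert} now gives an omni-absorber $A_0\preceq_1\cH_4$ on a set $V\cup W$, with decomposition family $\cF$. For $w\in W$, let $U_w$ be the union of the vertex sets of the members of $\cF$ that contain $w$. It has size $O(1)$ and contains every edge of $A_0$ through $w$. Call two vertices \emph{close} if they lie in a common set $U_w$. Each vertex of $W$ is close to $O(1)$ vertices.

Order the vertices with $V$ first. Given the images of the vertices before $w\in W$, call $y\in V$ \emph{bad} for $w$ if
\begin{enumerate}
\item[(a)] $y$ is the image of an earlier vertex close to $w$, or
\item[(b)] for some $e\in A_0$ with last vertex $w$, the set $\phi(e\setminus\{w\})\cup\{y\}$ is not an edge of $G\setminus X$, or is the image of an edge that is already embedded.
\end{enumerate}
Let $\Phi$ be the set of bad vertices if there are at most $n/4$ of them, and the empty set otherwise. Apply Lemma~\ref{lem:Embed} to $\{A_0\}$ with $k=r-1$, $b=O(1)$ and $M=O(\Delta)$, obtaining a map $\phi$. By conclusion (2) of that lemma, the number of bad vertices at any step of $\phi$ is
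\[O(1+\varepsilon n+\Delta(X)+\Delta),\]
which is at most $n/4$. So by conclusion (1), $\phi$ never uses a bad vertex.

By (a), $\phi$ is injective on each $U_w$. Thus it maps members of $\cF$ to copies of $F$, and it gives distinct images to edges with the same last vertex. Every edge of $A_0$ has its last vertex in $W$. So by (b), $\phi$ maps the edges of $A_0$ to distinct edges of $G\setminus X$. It follows that $A:=\phi(A_0)$ is a $3$-refined $F$-omni-absorber for $X$ with decomposition family $\phi(\cF)$, and each edge of $X$ is in at most one member. Finally, $e(A)=O(\lambda e(X))$ and $\Delta(A)=O(\Delta)$.
\end{proof}

\subsection{Proofs of the Linear and Sparse Omni-Absorber Theorems}

In both proofs we may assume that $X$ has an edge, so that $n\ge C$ is large. Note that $\Delta_{r-2}(X)\le n\Delta(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:Linear}]
We may assume $\alpha\le1/2$. Take $D=n^\alpha$ in Theorem~\ref{thm:Main}. Then $\lambda=1/\alpha$ and $\Delta\le(2+1/\alpha)\max\{\Delta(X),n^\alpha\}$. For large $C$ that theorem applies and gives both bounds.
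\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sparse}]
Put $d:=\Delta(X)$ and $\mu:=\log n/\log(d\log n)\ge1/2$. Take $D=\sqrt{d\log n}$, so that $\lambda=2\mu$. If $d\ge\log n$, then $D\le d$. Otherwise $\mu\ge\log n/(2\log\log n)\ge\sqrt{\log n}$, and so $D\le d\mu$. In both cases $\Delta=O(d\mu)$. Moreover, $d\mu\le2n/C$ if $d\ge\sqrt n$, and $d\mu\le\sqrt n\log n$ otherwise. So for large $C$, Theorem~\ref{thm:Main} applies and gives the first assertion. For the second, take $D=2$; then $\Delta=O(d)$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Proposition~\ref{prop:Lower}]
For (1), consider the cliques of $\cQ(X)$ that cover the edges of $X$. They are edge-disjoint, and each has one edge $e$ in $X$ and all its other edges in $A$. Each $(r-1)$-subset of $e$ lies in $q-r$ of those other edges. Both bounds follow.

For (2), suppose that $A$ is $2$-refined with decomposition family $\cF$. Join two members of $\cF$ if they share an edge of $A$. Each $\cQ(L)$ contains exactly one of any two adjacent members. Hence $\cQ(L)\triangle\cQ(\emptyset)$ is a union of components of this graph. For a component $\cC$, let $X_\cC$ be the set of edges of $X$ that lie in its members. If $\cC\subseteq\cQ(L)\triangle\cQ(\emptyset)$, then, as vectors,
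\[X_\cC=\sum_{Q\in\cC\cap\cQ(L)}Q-\sum_{Q\in\cC\cap\cQ(\emptyset)}Q.\]
So $X_\cC$ is a divisible subgraph of $L$, and these subgraphs cover $L$. A copy of $K_q^r$ has no nonempty proper divisible subgraph. Thus every copy of $K_q^r$ in $X$ equals $X_\cC$ for some $\cC$. But an edge of $X$ lies in $X_\cC$ for at most two components $\cC$, a contradiction.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:Conclusion}

The main question left open is whether $\Delta(A)=O(\Delta(X))$ can be achieved for every $X$ with $\Delta(X)=n^{o(1)}$. The factor $\lambda$ enters our proof only through Lemma~\ref{lem:Graph}. For $q=r+1$, improving that lemma is both necessary and sufficient for a positive answer in all uniformities.

\begin{proposition}
The following statements are equivalent.
\begin{enumerate}
\item[(1)] For large $n$, every graph on $n$ vertices with maximum degree at most $4$ has a $K_3^2$-omni-absorber in $K_n$ of maximum degree $O(1)$.
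\item[(2)] For $g=2$, Lemma~\ref{lem:Graph} holds with $O(m)$ triangles and with each node in $O(1)$ of them.
\item[(3)] For every $r\ge2$ and $q=r+1$, Theorem~\ref{thm:Linear} holds with $\Delta(X)$ in place of $\max\{\Delta(X),n^\alpha\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). Assume (2). For $F=K_{r+1}^r$ we have $g_{r-1}=2$, so the proof of Lemma~\ref{lem:Codegree} gives its conclusions with $\lambda$ and $D^2$ replaced by $1$. The proof of Theorem~\ref{thm:Main} then gives (3).

Assume (1), and let $\Gamma$ be as in Lemma~\ref{lem:Graph}. Obtain $X$ by replacing each edge of $\Gamma$ by a path of length three, adding $O(1)$ isolated vertices if necessary. Let $A$ be given by (1). Let $\cT$ consist of all triangles of $X\cup A$, together with two triangles for each $4$-cycle formed by an edge of $\Gamma$ and its path. Then $\cT$ satisfies the required bounds. Modulo $2$, a chain on $\Gamma$ with zero boundary is a subgraph with even degrees. It differs from its subdivision $L\subseteq X$ by a sum of these $4$-cycles. The graph $L$ is $K_3^2$-divisible, so modulo $2$ it is the sum of the triangles in $\cQ(L)$ and $\cQ(\emptyset)$. This proves (2).
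\end{proof}

We do not know whether these statements hold. A second direction is the partite setting, which includes Latin squares. There the divisibility conditions are equations rather than congruences, so the reduction modulo $N$ in Lemma~\ref{lem:Convert} would need a substitute.

\end{document}
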